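\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\catex}{\mathrm{Cat}_{\infty}^{\mathrm{perf}}}
\newcommand{\catp}{\mathrm{Cat}_{\infty}^{\mathrm{poly}}}
\newcommand{\catexk}{\mathrm{Cat}_{\infty,\kappa}^{\mathrm{perf}}}
\newcommand{\catpk}{\mathrm{Cat}_{\infty,\kappa}^{\mathrm{poly}}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\funex}{\mathrm{Fun}_{\mathrm{ex}}}
\newcommand{\funpoly}{\mathrm{Fun}_{\mathrm{poly}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
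\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bigS}{\widehat{\mathcal{S}}}

\begin{document}

\title{A short proof of the polynomial functoriality of $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barwick, Glasman, Mathew and Nikolaus proved that the $K$-theory space of stable $\infty$-categories is functorial in polynomial functors. We deduce their theorem, with its universal property, from Waldhausen's additivity theorem and an alternating sum over a single cube.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Barwick, Glasman, Mathew and Nikolaus \cite{BGMN}: polynomial functors between stable $\infty$-categories induce maps of algebraic $K$-theory spaces, coherently with respect to composition.

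For Grothendieck groups the phenomenon is classical. A functor $F$ of finite degree between additive categories, such as an exterior power, need not respect direct sums. Dold \cite{Dold} and Joukhovitski \cite{Jou} showed that the rule $[X]\mapsto[F(X)]$ still extends to a map of sets on $K_0$. This map is usually not a homomorphism, so its higher analogue cannot come from a map of $S_\bullet$-constructions.

We recall the setting. Write $\catex$ for the $\infty$-category whose objects are the small idempotent-complete stable $\infty$-categories and whose morphisms are the exact functors. Write $\catp$ for the one with the same objects and with morphisms the polynomial functors, meaning those that are $n$-excisive for some $n$. The maximal subgroupoid $\iota\cC$ is functorial on both. On $\catex$ we have the space-valued functor
\[ K(\cC)=\Omega|\iota S_\bullet\cC| \]
and the natural map $\iota\to K$. A space-valued functor on $\catex$ or $\catp$ is \emph{additive} if it preserves finite products, is grouplike, and turns semiorthogonal decompositions into products.

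\begin{theorem}[{\cite[Th.~1.1, Cor.~4.10]{BGMN}}]\label{mainthm}
The map $\iota\to K$ of functors $\catex\to\cS$ extends to a map $\iota\to\widetilde K$ of functors $\catp\to\cS$. The extension is unique up to contractible choice, and $\widetilde K$ is initial among additive functors on $\catp$ equipped with a map from $\iota$.
\end{theorem}

We also prove the general form of the result \cite[Th.~4.9]{BGMN}, in which $\iota$ is replaced by any functor preserving finite products; see Theorem~\ref{general}.

Here is the argument in outline. Let $W$ be the class of projections $\cC\to\cA\times\cB$ attached to semiorthogonal decompositions. A functor $0\to\cD$ is just an object of $\cD$, so $\iota\cD=\Map_{\catp}(0,\cD)$. We take
\[ \widetilde K(\cD)=\Map_{\catp[W^{-1}]}(0,\cD). \]
This is visibly functorial in polynomial functors, and the task is to identify it with $K(\cD)$. There are two steps.
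\begin{enumerate}
\item If $F$ is polynomial and $X'\to X\to X''$ is a cofiber sequence, one strongly cocartesian cube expresses the class $[F(X)]$ in terms of $X'$ and $X''$ alone. By the additivity theorem, it follows that $\cC\mapsto K(\funpoly(\cC,\cD))$ inverts $W$.
\item Step (1) implies that forcing a functor $T$ to invert $W$ does not change the space $|T(S_\bullet\cD)|$. Once $\iota$ has been forced to invert $W$, this space is the classifying space of the group $\widetilde K(\cD)$. Taking loops gives $\widetilde K(\cD)\simeq K(\cD)$.
\end{enumerate}

\subsection*{Motivation and related work}
The proof in \cite{BGMN} first makes $K_0$ functorial in polynomial functors. That step uses the classification of homogeneous functors, the stable Dold--Kan correspondence, the Dold--Puppe bound on skeleta, and Passi's polynomial maps. The proof then constructs the universal target $\Gamma_n\cC$ of an $n$-excisive functor, bounds its size, and shows that $\Gamma_n$ preserves universal $K$-equivalences. It concludes with a comparison theorem for Bousfield localizations and the universal property of $K$-theory. Hilman and Ramzi \cite[Cor.~C]{HR} deduce from their theorem on equivariant norms that $\Gamma_n$ preserves motivic equivalences, and they observe that this gives another route to the theorem. None of these results is used below. In particular, the universal property of $K$ on $\catex$ is an output of the argument, not an input.

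Several ideas are borrowed. The identity $[F(X)]=[F(X'\oplus X'')]$, and the idea of applying it to composition of functors, come from the proofs of \cite[Props.~3.7 and 4.18]{BGMN}, the first of which follows Dold. The cube with which we prove the identity is a fiberwise form of the one in Goodwillie's construction $T_n$ \cite[Sec.~1]{Goo03}. Step (2) is modeled on the corepresentability theorems for exact functors of Tabuada \cite{Tab} and Blumberg--Gepner--Tabuada \cite[Sec.~7]{BGT}. In the exact case, formulas for additivization of the kind that we obtain appear in \cite[Sec.~7]{Bar} and \cite{HLS}, and Ramzi, Sosnilo and Winges \cite[Sec.~6]{RSW} describe the corresponding motives by a Dwyer--Kan localization. What we add is the cubical proof of the identity, and the observation that step (2) can be run in $\catp$ itself, where it makes $\Gamma_n$ unnecessary.

\subsection*{Notation and conventions}
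Our references for $\infty$-categories are \cite{HTT,HA}. We write $\cS$ for the $\infty$-category of spaces, and $\bigS$ for spaces in a larger universe, relative to which $\catex$ and $\catp$ are small. Stable $\infty$-categories are small throughout. For $q\geq1$ we identify $S_q\cD$ with the $\infty$-category of sequences $X_1\to\dots\to X_q$ in $\cD$, and $S_0\cD=0$. Beyond general category theory, we use two results: the additivity theorem (Theorem~\ref{additivity}) and Segal's delooping theorem (Theorem~\ref{segal}).

\section{Polynomial functors}

This section only fixes definitions.

\subsection{Excisive functors}

\begin{definition}[Goodwillie \cite{Goo92}]
A functor $F\colon\cC\to\cD$ between stable $\infty$-categories is \emph{$n$-excisive} if the image under $F$ of every strongly cocartesian $(n+1)$-cube is cocartesian, that is, has zero total cofiber. We write $\fun_{\leq n}(\cC,\cD)\subset\fun(\cC,\cD)$ for the full subcategory of such functors. These subcategories increase with $n$ \cite[Sec.~6.1.1]{HA}, and their union is the $\infty$-category $\funpoly(\cC,\cD)$ of \emph{polynomial} functors.
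\end{definition}

This is the definition with which Theorem~\ref{mainthm} is stated in \cite[Sec.~1]{BGMN}. That polynomial functors form an $\infty$-category $\catp$ is part of the statement, and we take it as given.

Each $\fun_{\leq n}(\cC,\cD)$ is a stable subcategory of $\fun(\cC,\cD)$, and composing with an exact functor on either side preserves $n$-excisiveness. A functor into $\cD\times\cD'$ or into $S_q\cD$ is $n$-excisive if and only if each of its finitely many components is. Hence finite products in $\catex$ remain products in $\catp$, and
\begin{equation}\label{swap}
\funpoly(\cC,S_\bullet\cD)\simeq S_\bullet\funpoly(\cC,\cD),
\end{equation}
naturally in $\cC$. The same formula holds for the $\infty$-categories $\funex$ of exact functors.

\subsection{Semiorthogonal decompositions}

\begin{definition}\label{defW}
A \emph{semiorthogonal decomposition} of $\cC$ is a pair of full stable subcategories $\cA,\cB$ with two properties: $\Map(A,B)\simeq*$ for all $A\in\cA$ and $B\in\cB$, and every $X\in\cC$ lies in a cofiber sequence $A\to X\to B$ with $A\in\cA$ and $B\in\cB$. These sequences then assemble into a cofiber sequence of exact endofunctors
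\begin{equation}\label{sod}
\alpha\to\id_\cC\to\beta,
\end{equation}
where $\alpha$ and $\beta$ come from the adjoints to the inclusions of $\cA$ and $\cB$. We call $p=(\alpha,\beta)\colon\cC\to\cA\times\cB$ the \emph{projection} of the decomposition. Let $W$ be the class of exact functors equivalent to such a projection.
\end{definition}

The functor $s\colon\cA\times\cB\to\cC$ given by $(A,B)\mapsto A\oplus B$ satisfies
\[ ps\simeq\id,\qquad sp\simeq\alpha\oplus\beta. \]
The class $W$ contains the identities (take $\cB=0$). It is closed under finite products, since a product of semiorthogonal decompositions is again one.

\section{$K_0$ and polynomial functors}

\subsection{The class of an extension}
The following formula is the only property of polynomial functors that we need beyond those above.

\begin{lemma}\label{cube}
Let $F\colon\cC\to\cD$ be $n$-excisive, and let $X'\to X\to X''$ be a cofiber sequence in $\cC$. Then in $K_0(\cD)$ we have
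\begin{equation}\label{formula}
[F(X)]=\sum_{k=1}^{n+1}(-1)^{k-1}\binom{n+1}{k}\bigl[F\bigl(X''\oplus(\Sigma X')^{\oplus(k-1)}\bigr)\bigr].
\end{equation}
In particular, $[F(X)]=[F(X'\oplus X'')]$.
\end{lemma}

\begin{proof}
Form the strongly cocartesian $(n+1)$-cube $Y$ generated by $n+1$ copies of the map $X\to X''$. Thus $Y_\emptyset=X$, and for a subset $I\subset\{0,\dots,n\}$ with $k\geq1$ elements,
\[ Y_I=X''\sqcup_X\dots\sqcup_XX''\qquad(k\text{ copies}). \]
The inclusion $X''\to Y_I$ of the first copy has a retraction, namely the codiagonal. Its cofiber is $(\Sigma X')^{\oplus(k-1)}$, because the cofiber of $X\to X''$ is $\Sigma X'$. Therefore
\[ Y_I\simeq X''\oplus(\Sigma X')^{\oplus(k-1)}. \]
The total cofiber of $F(Y)$ is an iterated cofiber, so its class in $K_0(\cD)$ is $\pm\sum_I(-1)^{|I|}[F(Y_I)]$. It vanishes since $F$ is $n$-excisive, and this is \eqref{formula}.

The right side of \eqref{formula} depends only on the objects $X'$ and $X''$. It therefore also computes $[F(X'\oplus X'')]$, by the case of the split sequence.
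\end{proof}

\subsection{The $K$-theory of functor categories}

\begin{theorem}[Additivity {\cite[Prop.~1.3.2, Th.~1.4.2]{Wal}}; see \cite{HLS} for stable $\infty$-categories]\label{additivity}
Let $\cF$ be a stable $\infty$-category and $i\geq0$. For a cofiber sequence $\psi'\to\psi\to\psi''$ of exact endofunctors of $\cF$, we have $\psi_*=\psi'_*+\psi''_*$ on $K_i(\cF)$. In other words, the endomorphism $\psi_*$ is given by a homomorphism $K_0(\funex(\cF,\cF))\to\mathrm{End}(K_i(\cF))$.
\end{theorem}

\begin{proposition}\label{key}
Let $p\colon\cC\to\cA\times\cB$ be in $W$, and let $\cD$ be a stable $\infty$-category. Then
\[ p^*\colon|\iota S_\bullet\funpoly(\cA\times\cB,\cD)|\to|\iota S_\bullet\funpoly(\cC,\cD)| \]
is an equivalence. The same holds with $\funex$ in place of $\funpoly$.
\end{proposition}

\begin{proof}
The construction $|\iota S_\bullet(-)|$ commutes with increasing unions, so we may replace $\funpoly$ by $\fun_{\leq n}$. Both spaces are connected, and their homotopy groups are the $K$-groups, shifted by one. Put $\cF=\fun_{\leq n}(\cC,\cD)$. Since $ps\simeq\id$, it suffices to show that $(sp)^*\simeq(\alpha\oplus\beta)^*$ acts as the identity on each $K_i(\cF)$.

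Consider the functor
\[ \Phi\colon\funex(\cC,\cC)\to\funex(\cF,\cF),\qquad\Phi(\phi)(F)=F\circ\phi. \]
Finite colimits in its source and target are computed pointwise. For fixed $F\in\cF$ and $X\in\cC$, the functor $\phi\mapsto F(\phi(X))$ is $n$-excisive, being the composite of evaluation at $X$, which is exact, with $F$. Hence $\Phi$ is $n$-excisive. Applying Lemma~\ref{cube} to $\Phi$ and the cofiber sequence \eqref{sod} gives
\[ [\id_\cF]=[\Phi(\id_\cC)]=[\Phi(\alpha\oplus\beta)]\quad\text{in }K_0(\funex(\cF,\cF)). \]
Theorem~\ref{additivity} finishes the proof. For exact functors, use the same argument with $\cF=\funex(\cC,\cD)$ and $n=1$.
\end{proof}

\section{The main result}

\subsection{The universal property with polynomial functors}

In \cite{BGMN} the general theorem is stated for $\kappa$-compact objects, with $\kappa$ an uncountable regular cardinal. We let $\kappa$ be any regular cardinal, or the symbol $\infty$. We write $\catexk$ and $\catpk$ for the full subcategories of $\catex$ and $\catp$ on the objects that are $\kappa$-compact in $\catex$; for $\kappa=\infty$ no condition is imposed. These objects are closed under finite products, retracts and the functors $S_q$.\footnote{Finite products in $\catex$ are also coproducts. For $q\geq1$, the endofunctor $S_q\simeq\fun(\Delta^{q-1},-)$ of $\catex$ preserves $\kappa$-compact objects because its right adjoint $\fun((\Delta^{q-1})^{\op},-)$ preserves filtered colimits.}

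From now on $\cX$ denotes either $\catexk$ or $\catpk$, and $\fun_\cX$ denotes $\funex$ or $\funpoly$ accordingly. We keep the name $W$ for the maps of $W$ that lie in $\cX$. A bar, as in $T|$, denotes restriction to $\catexk$.

\begin{definition}[Additive invariants]
Let $T$ be a functor from $\cX$ to $\cS$ or $\bigS$ which preserves finite products. Direct sum makes each $T(\cD)$ a commutative monoid. We call $T$ \emph{additive} if these monoids are grouplike and $T$ inverts $W$; this depends only on $T|$. An \emph{additivization} of $T$ is a map from $T$ to an additive functor which is initial among such maps.
\end{definition}

\begin{construction}
If $T$ preserves finite products, then $T(S_0\cD)$ is contractible. So we have a map
\[ \eta_T\colon T(\cD)=T(S_1\cD)\longrightarrow T^+(\cD):=\Omega|T(S_\bullet\cD)|, \]
natural in $T$ and in $\cD\in\catexk$. The map $\eta_T\colon T|\to T^+$ depends only on $T|$. For $T=\iota$ it is by definition the map $\iota\to K$.
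\end{construction}

\begin{theorem}\label{general}
Let $T\colon\cX\to\cS$ preserve finite products.
\begin{enumerate}
\item $T$ has an additivization $T\to LT$, and its restriction $T|\to(LT)|$ is equivalent, as a map out of $T|$, to $\eta_T\colon T|\to T^+$.
\item If $\cX=\catpk$, a map $T\to T'$ is an additivization if and only if its restriction $T|\to T'|$ is an additivization.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{proofsec}. It rests on the following description of additive functors.

\begin{theorem}[Segal {\cite[Prop.~1.5]{Seg}}]\label{segal}
Let $M_\bullet$ be a simplicial space such that $M_0$ is contractible, the Segal maps $M_q\to M_1^q$ are equivalences, and the resulting monoid $M_1$ is grouplike. Then $M_1\to\Omega|M_\bullet|$ is an equivalence.
\end{theorem}

\begin{lemma}\label{group}
If $T\colon\cX\to\bigS$ preserves finite products and inverts $W$, then $T$ is additive and $\eta_T$ is an equivalence.
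\end{lemma}

\begin{proof}
For $q\geq2$, the functor
\[ S_q\cD\to S_{q-1}\cD\times\cD,\qquad(X_1\to\dots\to X_q)\mapsto(X_1\to\dots\to X_{q-1},\ X_q/X_{q-1}) \]
is in $W$. Indeed, let $\cA$ consist of the sequences in which $X_{q-1}\to X_q$ is an equivalence, and let $\cB$ consist of those in which $X_1,\dots,X_{q-1}$ vanish. By induction, the Segal maps of $T(S_\bullet\cD)$ are equivalences. The resulting multiplication on $T(\cD)$ is induced by direct sum, since $(X,Y)\mapsto(X\to X\oplus Y)$ is a section of the Segal map $S_2\cD\to\cD\times\cD$.

The functor $S_2\cD\to\cD\times\cD$ sending $X_1\to X_2$ to $(X_2,X_1)$ is also in $W$: let $\cA$ consist of the arrows $0\to X$, and $\cB$ of the arrows $X\to0$. Hence the shear map $(x,y)\mapsto(x+y,x)$ of $T(\cD)$ is an equivalence, so $T(\cD)$ is grouplike. Now apply Theorem~\ref{segal}.
\end{proof}

\subsection{Generalities on localizations}

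\begin{construction}
Let $\gamma\colon\cX\to\cX[W^{-1}]$ be the Dwyer--Kan localization. Restriction $\gamma^*$ identifies $\fun(\cX[W^{-1}],\bigS)$ with the full subcategory of $\fun(\cX,\bigS)$ on the functors that invert $W$. Its left adjoint is left Kan extension $\gamma_!$. Put $L=\gamma^*\gamma_!$, so that $T\to LT$ is the initial map from $T$ to a functor inverting $W$. The endofunctor $L$ preserves colimits. On the corepresentable functor $h^\cC=\iota\fun_\cX(\cC,-)$ it is given by
\begin{equation}\label{corep}
Lh^\cC\simeq\Map_{\cX[W^{-1}]}(\gamma\cC,\gamma(-)).
\end{equation}
\end{construction}

The next lemma is standard (compare \cite[Sec.~7.1]{Cis} and \cite[Sec.~5.5.8]{HTT}). It uses only that $W$ contains the identities and is closed under finite products.

\begin{lemma}\label{products}
If $T\colon\cX\to\bigS$ preserves finite products, so does $LT$.
\end{lemma}

\begin{proof}
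We first check that $\gamma$ preserves finite products. By the universal property of $\gamma$ in each variable, $\gamma\times\gamma$ is the localization of $\cX\times\cX$ at $W\times W$. The diagonal $\cX\to\cX\times\cX$ and its right adjoint, the product, respect the classes $W$ and $W\times W$. The adjunction therefore descends to the localizations, with its unit and counit, and so $\gamma$ preserves binary products. The same argument for $\cX\to*$ handles the terminal object. By \eqref{corep}, each $Lh^\cC$ preserves finite products.

Now $T$ is the colimit of the functors $h^\cC$ over the opposite of its $\infty$-category of elements $(\cC,\,t\in T(\cC))$. The $\infty$-category of elements has finite products because $T$ preserves them, so its opposite is sifted. Thus $LT$ is a sifted colimit of functors $Lh^\cC$, and sifted colimits of spaces commute with finite products.
\end{proof}

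\subsection{Proof of Theorem~\ref{general}}\label{proofsec}

\begin{proposition}\label{unchanged}
For every $T\colon\cX\to\bigS$ and every $\cD\in\cX$, the map
\[ |T(S_\bullet\cD)|\to|LT(S_\bullet\cD)| \]
is an equivalence.
\end{proposition}

\begin{proof}
The functor $B\colon\fun(\cX,\bigS)\to\bigS$ given by $BT=|T(S_\bullet\cD)|$ preserves colimits, so it has a right adjoint $R$. For a space $Z$, the Yoneda lemma and \eqref{swap} give
\[ (RZ)(\cC)\simeq\Map(Bh^\cC,Z)\simeq\Map\bigl(|\iota S_\bullet\fun_\cX(\cC,\cD)|,Z\bigr). \]
By Proposition~\ref{key}, $RZ$ inverts $W$. Hence, for all $Z$,
\[ \Map(BLT,Z)\simeq\Map(LT,RZ)\xrightarrow{\ \sim\ }\Map(T,RZ)\simeq\Map(BT,Z).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
(1) By Lemma~\ref{products}, $LT$ preserves finite products, and by construction it inverts $W$. Consider the commutative square of functors on $\catexk$
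\[ \xymatrix{
T|\ar[r]^-{\eta_T}\ar[d]&T^+\ar[d]\\
(LT)|\ar[r]^-{\eta_{LT}}&(LT)^+.
} \]
By Lemma~\ref{group}, $LT$ is additive and the bottom map is an equivalence. By Proposition~\ref{unchanged}, the right map is an equivalence. This identifies $(LT)|$ with $T^+$ under $T|$, and shows in particular that $LT$ takes values in $\cS$. Every additive functor inverts $W$, so $T\to LT$ is an additivization.

(2) Apply (1) both to $T$ and to $T|$. The restriction of the additivization of $T$ and the additivization of $T|$ are both identified with $T|\to T^+$, which proves the forward implication. Conversely, suppose that $T|\to T'|$ is an additivization. Then $T'$ is additive, so there is a map $LT\to T'$ under $T$. Its restriction is a map between two additivizations of $T|$, hence an equivalence. Since $\catexk$ and $\catpk$ have the same objects, $LT\to T'$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
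Take $\kappa=\infty$, and let $\iota\to\widetilde K$ be the additivization of $\iota$ on $\catp$. By Theorem~\ref{general}(1), it restricts to $\iota\to\iota^+=K$. By Theorem~\ref{general}(2), this restriction is an additivization, and so is every extension of it to $\catp$. The extensions are therefore initial among additive functors under $\iota$, which gives uniqueness.
\end{proof}

Applying Theorem~\ref{general}(1) to $T=h^\cC$ and using \eqref{swap} and \eqref{corep}, we obtain all the mapping spaces of the localization. The case $\cC=0$ is the formula for $\widetilde K$ given in the introduction.

\begin{corollary}
For $\cC,\cD\in\catp$ there is an equivalence
\[ \Map_{\catp[W^{-1}]}(\cC,\cD)\simeq K(\funpoly(\cC,\cD)). \]
\end{corollary}

\begin{remark}
By naturality of $\iota\to\widetilde K$, the map $K_0(\cC)\to K_0(\cD)$ induced by a polynomial functor $F$ sends $[X]$ to $[F(X)]$. Every element of $K_0(\cC)$ is the class of an object, so this is the map constructed in \cite[Prop.~3.7]{BGMN}.
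\end{remark}

\end{document}
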